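# Zero-noise limits of scalar ODEs with bounded drift: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all zero-noise limits of $dX=a(X)\,dt+\varepsilon\,dW$, $X_0=0$, for an arbitrary bounded measurable drift $a:\mathbb R\to\mathbb R$, and we give a necessary and sufficient condition for convergence. If the ODE can leave the origin in exactly one direction, the limit waits at the origin for a random time and then follows the extremal solution. The waiting time is always a mixture of exponential laws. Conversely, every such mixture occurs as a full limit $\varepsilon\to0$ for a fixed drift that is Hölder continuous of every order below one. In particular, vanishing Brownian noise need not select extremal solutions, even in dimension one.

## 1. Introduction

Let $a:\mathbb R\to\mathbb R$ be Borel with $|a|\le K$. Let $P_\varepsilon$ be the law on $C[0,\infty)$, with the locally uniform topology, of the solution of
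$$dX^\varepsilon_t=a(X^\varepsilon_t)\,dt+\varepsilon\,dW_t,\qquad X^\varepsilon_0=0 .$$
Since $X^\varepsilon-\varepsilon W$ is $K$-Lipschitz, the family $(P_\varepsilon)_{\varepsilon\le1}$ is tight. A *limit law* is a weak limit of $P_{\varepsilon_n}$ along a sequence $\varepsilon_n\to0$.

Write $a^\pm=\max(\pm a,0)$ and $1/0=\infty$. For $x,t\ge0$ put
$$A_\pm(x)=\int_0^x\frac{dz}{a^\pm(\pm z)},\qquad r_\pm=\sup\{x:A_\pm(x)<\infty\},\qquad \psi_\pm(t)=\pm\sup\{x:A_\pm(x)\le t\}.$$
Call the right side *open* if $r_+>0$ and *closed* otherwise, and likewise for the left side with $r_-$. On a closed side the extremal path $\psi_\pm$ is identically zero. For $\tau\in[0,\infty]$ define the delayed paths
$$\psi^\tau_\pm(t)=\psi_\pm\big((t-\tau)^+\big).$$
By a change of variables, these solve $\omega_t=\int_0^t a(\omega_s)\,ds$ once $a$ is set to zero at the points $0,r_+,-r_-$. This modification does not affect $P_\varepsilon$.

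### 1.1 Previous results

Bafico and Baldi [1] treated continuous drifts near an isolated zero. Under additional hypotheses they showed that limit laws are carried by the extremal solutions. For a general measurable drift, Buckdahn, Ouknine and Quincampoix [3] showed that limit laws are carried by the Filippov solutions, which can form a very large set.

The strongest one-dimensional results that I know are due to Fjordholm, Musch and Pilipenko [4]:

* If the right side is open and $a\ge0$ a.e. near $0$, then $X^\varepsilon\to\psi_+$ [4, Theorem 1.1].
* If both sides are open, the limit laws are $p\delta_{\psi_+}+(1-p)\delta_{\psi_-}$, with $p$ determined by the scale function [4, Theorem 1.2].
* For one drift outside these two cases, the limit is $\frac12\delta_{\psi_+}+\frac12\delta_0$ [4, Example 6.2].

Later work on fractional noise [9] and in higher dimensions [8] also proves immediate departure, under repulsivity assumptions. Bressan, Mazzola and Nguyen [2] obtain Markov selections with exponential waiting times as limits of diffusions, but they change the drift along the approximating sequence. Here the drift is fixed.

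### 1.2 Notation

Throughout, $\beta=2/\varepsilon^2$ and $B(x)=\int_0^xa(z)\,dz$. For $x\ge0$ let $V(x)=B(-x)$ and
$$R_\beta(x)=\int_0^xe^{-\beta B(y)}dy,\qquad S_\beta(x)=\int_0^xe^{-\beta V(y)}dy,\qquad M_\beta(x)=\int_0^xe^{\beta V(y)}dy .$$
If the right side is open, fix $d_0\in(0,r_+)$, with $d_0<r_-$ if the left side is open too. Write $R_\beta=R_\beta(d_0)$.

A *string* is a nondecreasing right-continuous function $m:[0,\infty)\to[0,\infty]$, with $m(0-)=0$. Let $\mathcal M$ be the set of strings, where $m_n\to m$ means convergence at every continuity point $s>0$ of $m$. For $\lambda>0$ and $l=\inf\{s:m(s)=\infty\}$ define
$$\phi(s)=1+\lambda\int_{[0,s]}(s-y)\phi(y)\,dm(y)\quad(s<l),\qquad h_m(\lambda)=\int_0^l\frac{ds}{\phi(s)^2}.$$
When the right side is open, the drift determines strings $m_\beta$ by
$$m_\beta\big(S_\beta(x)/R_\beta\big)=\beta R_\beta M_\beta(x)\quad(x\ge0),\qquad m_\beta(s)=\infty\quad\big(s\ge S_\beta(\infty)/R_\beta\big).\tag{1}$$

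Let $\mathcal E$ be the set of *mixtures of exponential laws*. These are the laws on $[0,\infty]$ of products $\xi\mathbf e$, where $\mathbf e$ is standard exponential and $\xi\in[0,\infty]$ is independent of $\mathbf e$. Give $\mathcal E$ the weak topology. By Lemma 4 below, the formula
$$\int e^{-\lambda t}\,\pi_m(dt)=\frac{h_m(\lambda)}{1+h_m(\lambda)}\qquad(\text{read as }1\text{ if }h_m=\infty)\tag{2}$$
defines a homeomorphism $m\mapsto\pi_m$ from $\mathcal M$ onto $\mathcal E$. Finally, let $Q_\pi$ be the law of $\psi_+^\tau$ when $\tau$ has law $\pi$.

### 1.3 Results

**Theorem 1 (classification).** *Let $a$ be any bounded Borel function, let $\varepsilon_n\to0$, and put $\beta_n=2/\varepsilon_n^2$.*

1. *If both sides are closed, then $P_{\varepsilon_n}\to\delta_0$.*
2. *If both sides are open, then $P_{\varepsilon_n}$ converges if and only if $S_{\beta_n}(d_0)/(S_{\beta_n}(d_0)+R_{\beta_n})$ converges to some $p$. The limit is $p\delta_{\psi_+}+(1-p)\delta_{\psi_-}$.*
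3. *If only the right side is open, then $P_{\varepsilon_n}$ converges if and only if $m_{\beta_n}$ converges to some string $m$. The limit is $Q_{\pi_m}$.*

*The remaining case follows from (3) by reflection.*

In case (3), the limit laws are therefore the $Q_\pi$ with $\pi$ in some set $\mathcal C(a)\subset\mathcal E$. The next theorem says exactly which sets occur.

**Theorem 2 (realization).** *In case (3), $\mathcal C(a)$ is nonempty, compact and connected. Conversely, let $\mathcal C\subset\mathcal E$ be nonempty, compact and connected. Then there is a compactly supported drift $a$, Hölder continuous of every order $\alpha<1$, with closed left side and $\psi_+(t)=e^{-1/t}$, such that $\mathcal C(a)=\mathcal C$.*

*In particular, for every $\pi\in\mathcal E$ there is such a drift with $P_\varepsilon\to Q_\pi$ as $\varepsilon\to0$.*

For instance, the zero-noise limit can exist and have an exponential or a Pareto waiting time. It then gives probability zero to both extremal solutions. Taking $\mathcal C=\mathcal E$ gives a single drift for which every mixture occurs along some sequence. By Theorem 1, a deterministic delay in $(0,\infty)$ never occurs. The regularity in Theorem 2 is optimal on the Hölder scale, since a Lipschitz drift gives uniqueness for the ODE.

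**Theorem 3 (selection of extremal solutions).** *Suppose the right side is open.*

* (a) *$X^\varepsilon\to\psi_+$ locally uniformly in probability if and only if there are points $x_\beta>0$ such that*
$$S_\beta(x_\beta)/R_\beta\to\infty\quad\text{and}\quad\beta R_\beta M_\beta(x_\beta)\to0\qquad(\beta\to\infty).$$
* (b) *This condition holds if $V(x)\le Cx^2$ for all small $x>0$. The exponent $2$ cannot be lowered.*
* (c) *If $V$ does not change sign near $0$, and $P_\varepsilon$ converges as $\varepsilon\to0$, then the limit is $p\delta_{\psi_+}+(1-p)\delta_{\psi_-}$ for some $p\in[0,1]$.*

**What is new.** Theorem 1(2) is the result of [4, Theorem 1.2], and I include a short proof for completeness. Theorem 1(1) is classical for continuous drifts. To my knowledge, the rest of Theorem 1 and Theorems 2 and 3 are new. Theorem 1 removes all sign and integrability hypotheses from the main theorems of [4]. The hypothesis of [4, Theorem 1.1] implies $V\le0$ near $0$, so that theorem is a special case of Theorem 3(b), and Theorem 3(a) is its necessary and sufficient form.

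The use of scale functions and exit times follows [1, 4]. The connection between strings, hitting times and mixtures of exponentials is classical; see [7, 11].

## 2. Strings

A *Stieltjes function* is a finite function on $(0,\infty)$ of the form
$$c+\int_{[0,\infty)}\frac{\sigma(dy)}{\lambda+y}.$$
A *complete Bernstein function* is a finite function of the form
$$c+c'\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+y}\,\sigma(dy).$$
In both cases $c,c'\ge0$ and $\sigma$ is a nonnegative measure. We use two published results.

**(K)** (Krein's correspondence and Kasahara's continuity theorem [5, 7]; the conventions are those of [6, §1].) The map $m\mapsto h_m$ is a bijection from $\mathcal M$ onto the set of Stieltjes functions together with the constant $\infty$. The string $m\equiv0$ corresponds to $h\equiv\infty$, and $m\equiv\infty$ to $h\equiv0$. If $m_n\to m$, then $h_{m_n}\to h_m$ pointwise.

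**(S)** ([10, Theorem 7.3].) A positive function $f$ is Stieltjes if and only if $1/f$ is a complete Bernstein function.

It is convenient to view strings as curves. Let $\mathcal G$ be the set of maps $\Gamma=(\Gamma^1,\Gamma^2):[0,\infty)\to[0,\infty)^2$ with nondecreasing components and $\Gamma^1(v)+\Gamma^2(v)=v$. We use the $\ell^1$ norm on $\mathbb R^2$, so these curves are $1$-Lipschitz. The set $\mathcal G$ is convex and compact for the norm $\sup_ve^{-v}|\Gamma(v)|$, and convergence in $\mathcal G$ is pointwise convergence.

For $m\in\mathcal M$, let $\Gamma_m(v)$ be the point with coordinate sum $v$ on the graph of $m$, with jumps filled in. Thus
$$\Gamma_m^1(v)=\inf\{s\ge0:s+m(s)\ge v\}.$$
Generalized inversion matches the functions $s+m(s)$ bijectively with the nondecreasing $1$-Lipschitz functions that vanish at $0$. It preserves convergence at continuity points in both directions. Hence $m\mapsto\Gamma_m$ is a homeomorphism $\mathcal M\to\mathcal G$, and $\mathcal M$ is compact.

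The curve of $m_\beta$ is a reparametrization of
$$x\mapsto\big(S_\beta(x)/R_\beta,\ \beta R_\beta M_\beta(x)\big).\tag{3}$$
Its coordinate sum increases strictly to $\infty$, because $S_\beta(x)M_\beta(x)\ge x^2$ by Cauchy–Schwarz. Since (3) is jointly continuous in $(\beta,x)$, the map $\beta\mapsto m_\beta$ is continuous.

**Lemma 4.** *Formula (2) defines a homeomorphism $\mathcal M\to\mathcal E$.*

*Proof.* The Laplace transform of $\xi\mathbf e$ is $\mathbb E(1+\lambda\xi)^{-1}$, which is a Stieltjes function bounded by $1$. Conversely, if a Stieltjes function is bounded by $1$, letting $\lambda\downarrow0$ gives $c+\int y^{-1}\sigma(dy)\le1$. It is then such a transform: give $\xi$ mass $c$ at $0$, mass $y^{-1}\sigma(dy)$ at $1/y$, and the remaining mass at $\infty$.

By (S), a positive $f$ is Stieltjes and bounded by $1$ if and only if $1/f-1$ is a complete Bernstein function, possibly zero. By (S) again, this says that $f=h/(1+h)$, where $h$ is a positive Stieltjes function or $h\equiv\infty$. The case $f\equiv0$ corresponds to $h\equiv0$.

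By (K), formula (2) thus defines a bijection. It is continuous by (K) and the continuity theorem for Laplace transforms. Since $\mathcal M$ is compact, it is a homeomorphism. ∎

## 3. Limit paths are delayed extremal solutions

Write $\mathbb P_x$ for the law of $X^\varepsilon$ started at $x$, $T_y$ for the hitting time of $y$, and $Lf=\beta^{-1}f''+af'$. We apply Itô's formula to $C^1$ functions with locally Lipschitz derivative. This is justified by the Itô–Tanaka and occupation-time formulas.

**Lemma 5 (speed limit).** *Under any limit law, from any fixed starting point, almost every path $\omega$ satisfies, for all $s<t$,*
$$\int_{\omega_s}^{\omega_t}\frac{dz}{a^+(z)}\le t-s\ \text{ if }\omega_s<\omega_t,\qquad \int_{\omega_t}^{\omega_s}\frac{dz}{a^-(z)}\le t-s\ \text{ if }\omega_t<\omega_s .$$
*In particular, almost every path is monotone.*

*Proof.* Fix $\eta>0$ and let $b=a^++\eta$. Set
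$$g_\beta(x)=\beta\int_{-\infty}^x\exp\Big(-\beta\int_z^xb\Big)dz=\int_0^\infty\exp\Big(-\beta\int_{x-y/\beta}^xb\Big)dy .$$
Then $0<g_\beta\le1/\eta$, and $\beta^{-1}g_\beta'+bg_\beta=1$ a.e. By dominated convergence, $g_\beta\to1/b$ at every Lebesgue point of $b$. Hence $F_\beta(x)=\int_0^xg_\beta$ converges locally uniformly to $F(x)=\int_0^x1/b$.

We have $LF_\beta=1-(b-a)g_\beta\le1$ a.e. Itô's formula gives
$$F_\beta(X^\varepsilon_t)-F_\beta(X^\varepsilon_s)\le t-s+\varepsilon\int_s^tg_\beta(X_r^\varepsilon)\,dW_r .$$
The last term tends to zero in probability, uniformly on bounded time intervals. So under a limit law, almost surely $F(\omega_t)-F(\omega_s)\le t-s$ for all $s<t$. Letting $\eta\downarrow0$ along a sequence gives the first inequality. The second follows by reflection.

A continuous path that is not monotone crosses some nondegenerate interval in both directions. The two inequalities would force both $a>0$ and $a<0$ a.e. on that interval, which is impossible. ∎

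**Lemma 6.** *Suppose $a>0$ a.e. on $(c,d)$, and let*
$$G(x)=\beta\int_c^x\!\int_c^ye^{-\beta(B(y)-B(z))}\,dz\,dy .$$
*Then $LG=1$ a.e., and for every $\beta$ we have $0\le G\le\int_c^d dz/a(z)$ on $[c,d]$.*

*Proof.* The identity follows by differentiation. For the bound, multiply the integrand by
$$\frac12\Big(\frac{a(y)}{a(z)}+\frac{a(z)}{a(y)}\Big)\ge1 .$$
Then use
$$\int_z^d\beta a(y)e^{-\beta(B(y)-B(z))}dy\le1,\qquad\int_c^y\beta a(z)e^{-\beta(B(y)-B(z))}dz\le1$$
for the first and second terms respectively. ∎

**Lemma 7.** *If $0<x<d<r_+$, then under $\mathbb P_x$ the time $T_d$ converges in probability to $D=A_+(d)-A_+(x)$.*

*Proof.* For $t<D$, Lemma 5 shows that the closed set $\{\max_{[0,t]}\omega\ge d\}$ is null for every limit law started at $x$. Hence $\mathbb P_x(T_d\le t)\to0$.

Take $c\in(0,x)$ and put $T=T_c\wedge T_d$. Since $B$ is strictly increasing on $[c,d]$,
$$\mathbb P_x(T_c<T_d)=\frac{\int_x^de^{-\beta B}}{\int_c^de^{-\beta B}}\to0 .$$
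It follows that $\mathbb E_x(D-T)^+\to0$. Itô's formula and Lemma 6 give $\mathbb E_xT\le A_+(d)-A_+(c)$. Therefore
$$\mathbb E_x(T-D)^+=\mathbb E_xT-D+\mathbb E_x(D-T)^+\le A_+(x)-A_+(c)+o(1).$$
So $\limsup\mathbb P_x(T_d>D+\eta)\le(A_+(x)-A_+(c))/\eta$ for every $\eta>0$. Let $c\uparrow x$. ∎

**Proposition 8.** *Every limit law is carried by the paths $\psi_+^\tau$ and $\psi_-^\tau$, $\tau\in[0,\infty]$.*

*Proof.* For rational $0<x<d<r_+$ and rational $s>0$, consider the open set
$$O_{x,d,s}=\Big\{\omega:\ \omega_s>x,\ \max_{[0,s+A_+(d)]}\omega<d\Big\}.$$
By the strong Markov property at $T_x$ and Lemma 7,
$$P_\varepsilon(O_{x,d,s})\le\mathbb P_x\big(T_d>A_+(d)\big)\to0.$$
So these countably many sets are null for every limit law.

By Lemma 5 and reflection, it suffices to consider a nondecreasing path $\omega\not\equiv0$ that obeys the speed limit and lies in none of these sets. Let $\tau=\inf\{t:\omega_t>0\}$. The speed limit gives $\omega_{\tau+t}\le\psi_+(t)$.

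For rational $s>\tau$ and rational $d\in(0,r_+)$, choose a rational $x\in(0,\omega_s\wedge d)$. Since $\omega\notin O_{x,d,s}$, we have $\omega_{s+A_+(d)}\ge d$. Letting $s\downarrow\tau$ gives $\omega_{\tau+A_+(d)}\ge d$. Applying this to all rational $d\in(0,\psi_+(t))$ yields $\omega_{\tau+t}\ge\psi_+(t)$. ∎

## 4. Proof of Theorem 1

**Case (1)** is immediate from Proposition 8.

**Case (2).** Let $0<d\le d_0$, and define $G$ on $[-d,d]$ by the formula of Lemma 6 with $c=0$. That lemma and its reflection give $LG=1$ and $0\le G\le\max A_\pm(d)$. Hence
$$\mathbb E_0(T_{-d}\wedge T_d)\le\max A_\pm(d).$$
This exit time is a lower semicontinuous function of the path, and it is at least $\tau$ on $\psi_\pm^\tau$. So $\mathbb E\tau\le\max A_\pm(d)$ under any limit law. Letting $d\downarrow0$ gives $\tau=0$ almost surely.

The indicator of $\{T_{d_0}<T_{-d_0}\}$ is continuous at $\psi_+$ and $\psi_-$. This event has probability $S_\beta(d_0)/(S_\beta(d_0)+R_\beta)$ under $P_\varepsilon$. Together with tightness, this proves (2).

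**Case (3).** We first record three facts that hold whenever the right side is open:
$$\frac{R_\beta(d)}{R_\beta}\to1\quad(0<d<r_+),\qquad\liminf\beta R_\beta\ge\frac1K,\qquad\beta R_\beta^2\to0.\tag{4}$$
The first holds because $B$ is strictly increasing on $[0,r_+)$, and the second because $B(x)\le Kx$. For the third, Cauchy–Schwarz gives $x^2\le A_+(d)B(x)$ for $0\le x\le d$. Hence $\beta R_\beta(d)^2\le A_+(d)$. Now use the first fact and let $d\downarrow0$.

Fix $\lambda>0$, $d\in(0,r_+)$ and $k>0$. Let $U$ solve $LU=\lambda U$, that is,
$$(e^{\beta B}U')'=\lambda\beta e^{\beta B}U,\tag{5}$$
with $U(-k)=0$ and $U'(-k)>0$. Then $U$ is increasing, and we normalize it by $U(d)=1$. By Itô's formula,
$$U(0)=\mathbb E_0\big[e^{-\lambda T_d};\,T_d<T_{-k}\big].$$

*To the left of $0$*, put $f(s)=U(-x)$ with $s=S_\beta(x)/R_\beta$. Equation (5) becomes $df'=\lambda f\,dm_\beta$, and $f$ vanishes at $s_k=S_\beta(k)/R_\beta$. Therefore $f$ is a multiple of $\phi(s)\int_s^{s_k}\phi^{-2}$, where $\phi$ belongs to the string $m_\beta$. Since $\phi(0)=1$ and $\phi'(0)=0$,
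$$\frac{R_\beta U'(0)}{U(0)}=-\frac{f'(0)}{f(0)}=\frac1{h^{(k)}},\qquad\text{where } h^{(k)}=\int_0^{s_k}\phi^{-2}.$$
As $k\to\infty$, $h^{(k)}$ increases to $h:=h_{m_\beta}(\lambda)$.

*To the right of $0$*, integrating (5) twice gives
$$1=U(0)+U'(0)R_\beta(d)+\lambda\beta\int_0^d\!\int_0^ye^{-\beta(B(y)-B(z))}U(z)\,dz\,dy .$$
By Lemma 6, the last term lies in $[0,\lambda A_+(d)]$. With $\theta=R_\beta(d)/R_\beta$, the first two terms sum to $U(0)(1+\theta/h^{(k)})$. Hence
$$\Big|U(0)-\frac{h^{(k)}}{h^{(k)}+\theta}\Big|\le\lambda A_+(d).$$
Let $k\to\infty$ and use $\big|\frac h{h+\theta}-\frac h{h+1}\big|\le|\theta-1|$. We obtain
$$\Big|\mathbb E_0e^{-\lambda T_d}-\int e^{-\lambda t}\pi_{m_\beta}(dt)\Big|\le\lambda A_+(d)+\Big|\frac{R_\beta(d)}{R_\beta}-1\Big| .\tag{6}$$

Suppose that $m_{\beta_n}\to m$. By Proposition 8, any subsequential limit of $P_{\varepsilon_n}$ is the law of $\psi_+^\tau$ for some random $\tau\in[0,\infty]$. The functional $e^{-\lambda T_d}$ is continuous at each of these paths, including the zero path, and its value there is $e^{-\lambda(\tau+A_+(d))}$. By (4), (6) and Lemma 4,
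$$\Big|e^{-\lambda A_+(d)}\,\mathbb Ee^{-\lambda\tau}-\int e^{-\lambda t}\pi_m(dt)\Big|\le\lambda A_+(d).$$
Letting $d\downarrow0$ shows that $\tau$ has law $\pi_m$. By tightness, $P_{\varepsilon_n}\to Q_{\pi_m}$.

Conversely, suppose that $P_{\varepsilon_n}$ converges. The map $m\mapsto Q_{\pi_m}$ is injective, so all cluster points of $(m_{\beta_n})$ coincide. Since $\mathcal M$ is compact, $m_{\beta_n}$ converges. ∎

## 5. Proof of Theorem 2

By Theorem 1, $\mathcal C(a)$ is the cluster set, as $\beta\to\infty$, of the continuous path $\beta\mapsto\pi_{m_\beta}$ in the compact metric space $\mathcal E$. It is therefore nonempty, compact and connected.

For the converse, identify $\mathcal C$ with a subset of $\mathcal G$, using Section 2. We must construct a drift for which the curves (3) have cluster set $\mathcal C$.

The potential $V$ will consist of narrow bumps. Negative bumps contribute to $S_\beta$ and positive bumps to $M_\beta$. Their heights are proportional to $2^j$, $j=1,2,\dots$. At any given noise level, the different heights become significant one after another as $x$ increases. The bumps with index $j$ then supply the $j$-th increment of the desired curve.

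### Step 1. The right half of the drift

Put $a(x)=x\log^2x$ on $(0,1]$, and $a=0$ at $0$ and on $[1,\infty)$. Then $A_+(x)=1/|\log x|$ for $0<x<1$, so $\psi_+(t)=e^{-1/t}$. Take $d_0=1/2$ and define
$$\rho_1(\beta)=\frac{\sqrt{2\pi}}{\sqrt\beta\,\log\beta},\qquad\rho_2(\beta)=\frac1{\beta\rho_1(\beta)} .$$

We claim that $R_\beta\sim\rho_1(\beta)$. We have $B(x)\ge\frac12x^2\log^2x$ on $(0,1)$, with asymptotic equality at $0$. Under the substitution $x=y/(\sqrt\beta\log\beta)$, this gives $\beta B(x)\to y^2/8$, and $\beta B(x)\ge y^2/32$ as long as $x\le\beta^{-1/4}$. The range $x>\beta^{-1/4}$ contributes $O(e^{-\sqrt\beta})$ to $R_\beta$. The claim follows by dominated convergence, since $\int_0^\infty e^{-y^2/8}dy=\sqrt{2\pi}$.

Write $I^1_\beta=S_\beta$ and $I^2_\beta=M_\beta$. The $i$-th coordinate of (3) is then
$$(1+o(1))\,I^i_\beta(x)/\rho_i(\beta).\tag{7}$$

### Step 2. Discretizing the target curves

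There is a continuous path $(\gamma_u)_{u\ge1}$ in $\mathcal G$ whose cluster set as $u\to\infty$ is $\mathcal C$. To see this, fix a base point in $\mathcal C$. Since $\mathcal C$ is compact and connected, for each $k$ there is a finite closed chain in $\mathcal C$ from the base point that has steps smaller than $1/k$ and visits a $1/k$-net of $\mathcal C$. Concatenate these chains and interpolate linearly.

For $j\ge1$ define the increments
$$c_j(u)=\gamma_u\Big(\frac ju\wedge u\Big)-\gamma_u\Big(\frac{j-1}u\wedge u\Big)\in[0,\infty)^2 .$$
They satisfy $|c_j(u)|\le1/u$ and vanish for $j\ge u^2+1$. The map $u\mapsto c(u)=(c_j(u))_j$ is continuous into $\ell^1$. Moreover,
$$\Big|\sum_jc_j(u)\exp(-2^{j-uv})-\gamma_u(v)\Big|\le\frac4u\qquad(0\le v\le u).\tag{8}$$
Indeed, let $j_0=\lfloor uv\rfloor$. Then $\sum_{j\le j_0}c_j(u)=\gamma_u(j_0/u)$ is within $1/u$ of $\gamma_u(v)$, while
$$\sum_{j\le j_0}\big(1-\exp(-2^{j-uv})\big)\le2,\qquad\sum_{j>j_0}\exp(-2^{j-uv})\le1 .$$

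By uniform continuity on compact intervals, choose $1=u_1<u_2<\dots\to\infty$ so finely spaced that $\|c(u_{l+1})-c(u_l)\|_{\ell^1}\to0$ and $(\gamma_{u_l})_l$ still has cluster set $\mathcal C$.

Next choose integers $n_l$ with $n_{l+1}\ge2n_l$. For $n_l\le n<n_{l+1}$ put $u(n)=u_l$ and $(c^1_{n,j},c^2_{n,j})=c_j(u_l)$. Each $c(u_l)$ has finitely many nonzero entries, so we can take the $n_l$ large enough that, for all $n\ge n_1$,
$$2\log n\le n^{1/4},\qquad\text{and}\qquad c^i_{n,j}\ne0\ \Longrightarrow\ c^i_{n,j}\ge\frac1n\ \text{ and }\ 2^j\le\log n.\tag{9}$$

### Step 3. The left half of the drift

For $n\ge n_1$, $j\ge1$ and $i\in\{1,2\}$ let
$$b_n=e^{2\sqrt n},\qquad\Lambda_n=n^{1/4},\qquad H_{n,j}=\frac{2^j\Lambda_n}{b_n},\qquad w^i_{n,j}=2\rho_i(b_n)\,c^i_{n,j}\,\frac{2^j}{\Lambda_n}\,e^{-2^j\Lambda_n}.$$
Up to constant factors, $\rho_1(b_n)$ equals $n^{-1/2}e^{-\sqrt n}$ and $\rho_2(b_n)$ equals $n^{1/2}e^{-\sqrt n}$. From this and (9),
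$$\sum_jc^i_{n,j}\frac{2^j}{\Lambda_n}\le1,\qquad\sum_{n\ge N}\rho_i(b_n)\le C\sqrt N\,\rho_i(b_N).\tag{10}$$
Let $x_N=\sum_{n\ge N}\sum_{i,j}w^i_{n,j}$. By (10),
$$x_N\le CN^{3/2}e^{-2N^{1/4}}\rho_1(b_N)=o\big(\rho_i(b_N)\big)\qquad(i=1,2).\tag{11}$$

Fix $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\{\chi=1\}=[\frac14,\frac34]$. Divide the $n$-th *block* $[x_{n+1},x_n]$ into finitely many intervals whose lengths are the nonzero numbers $w^i_{n,j}$, in any order. On the interval $[z,z+w^i_{n,j}]$ with indices $(n,j,i)$, put
$$V(x)=(-1)^iH_{n,j}\,\chi\Big(\frac{x-z}{w^i_{n,j}}\Big).$$
Call this a bump of *type $i$*. Put $V=0$ at $0$ and on $[x_{n_1},\infty)$. Define $a(-x)=-V'(x)$ for $x>0$.

By (9), every bump in block $n$ has width $w=e^{-(1+o(1))\sqrt n}$ and height $H=e^{-(2+o(1))\sqrt n}$. On that bump, $|V'|\le CH/w$, and the $\alpha$-Hölder seminorm of $V'$ is at most $CH/w^{1+\alpha}$. Both bounds tend to $0$ as $n\to\infty$ when $\alpha<1$. Also, $V'$ vanishes at the endpoints of each bump.

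Hence $a$ is compactly supported and $\alpha$-Hölder for every $\alpha<1$, and $B(-x)=V(x)$. The left side is closed, because $a$ vanishes on intervals accumulating at $0$ from the left.

### Step 4. Computing the curves

Given a large $\beta$, define $N$ by $b_{N-1}<\beta\le b_N$. Put $\Lambda=\Lambda_N$, $u=u(N)$ and $q=\lfloor N^{1/3}\rfloor$. Note that $\rho_i(\beta)\sim\rho_i(b_N)$.

Fix $v\ge0$ and let $p_0=\lceil\Lambda2^{-uv}\rceil$, so that $p_0\le\Lambda+1$. We prove that
$$I^i_\beta(x_{N+p_0})/\rho_i(\beta)=\gamma_u^i(v)+o(1)\qquad(\beta\to\infty,\ i=1,2).\tag{12}$$
The integral on the left runs over the blocks $n\ge N+p_0$, and its integrand is $e^{(-1)^i\beta V}$.

*Bumps of the other type.* On these the integrand is at most $1$. By (11), their total contribution is $o(\rho_i(\beta))$.

*Bumps of type $i$.* The bump $(n,j,i)$ contributes exactly
$$\rho_i(b_n)\,c^i_{n,j}\,\frac{2^j}{\Lambda_n}\,e^{-2^j\zeta_n}\,\Theta(\beta H_{n,j}),\tag{13}$$
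where
$$\zeta_n=\Lambda_n\Big(1-\frac\beta{b_n}\Big),\qquad\Theta(z)=2\int_0^1e^{-z(1-\chi(y))}dy .$$
Here $1\le\Theta\le2$, and $\Theta(z)\to1$ as $z\to\infty$.

For $0\le p\le q$ we have $\log(b_{N+p}/\beta)=pN^{-1/2}+O(N^{-1/2})$. Hence $1-\beta/b_{N+p}=pN^{-1/2}+O(N^{-1/3})$, and
$$\zeta_{N+p}=p/\Lambda+O(N^{-1/12}).\tag{14}$$

*Blocks with $n>N+q$.* The sequence $\zeta_n$ increases for $n\ge N$. So (14) gives $2^j\zeta_n\ge N^{1/12}$ on these blocks, for large $N$. By (10) and (13), their total contribution is at most
$$C\sqrt N\,e^{-N^{1/12}}\rho_i(b_N)=o(\rho_i(\beta)).$$

*Blocks with $n=N+p$, $p_0\le p\le q$.* By (9), only indices $j$ with $2^j\le\log(2N)$ occur, and the sums below are restricted to these. Uniformly in such $j$ and $p$, each of the quantities
$$\rho_i(b_n)/\rho_i(\beta),\qquad\Lambda_n/\Lambda,\qquad\Theta(\beta H_{n,j}),\qquad e^{-2^j(\zeta_n-p/\Lambda)}$$
tends to $1$. For the last one we use (14). Put $y_j=2^j/\Lambda$, which tends to $0$ uniformly in $j$. Collecting all contributions gives
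$$\frac{I^i_\beta(x_{N+p_0})}{\rho_i(\beta)}=(1+o(1))\sum_j\sum_{p=p_0}^qc^i_{N+p,j}\,y_je^{-py_j}+o(1).\tag{15}$$

Since $n_{l+1}\ge2n_l$, the function $u(\cdot)$ takes at most two values on $[N,N+q]$, namely $u=u_l$ and $u_{l+1}$. Also $\sum_{p\ge0}y_je^{-py_j}\le2$. So replacing $c^i_{N+p,j}$ by $c^i_{N,j}$ changes the double sum by at most $2\|c(u_{l+1})-c(u_l)\|_{\ell^1}=o(1)$.

Finally, $y_j\to0$ and $y_j(q-p_0)\to\infty$ uniformly in $j$. Summing the geometric series gives, uniformly in $j$,
$$\sum_{p=p_0}^qy_je^{-py_j}=(1+o(1))\,e^{-p_0y_j}=(1+o(1))\exp(-2^{j-uv}).$$
Inserting this into (15) and applying (8) proves (12).

### Step 5. Conclusion

By (7) and (12), the curve $\Gamma_{m_\beta}$ passes through a point $\gamma_{u(N)}(v)+o(1)$. The parameter of that point is its coordinate sum, which is $v+o(1)$. Since the curve is $1$-Lipschitz,
$$\Gamma_{m_\beta}(v)-\gamma_{u(N)}(v)\to0\qquad\text{for every }v\ge0.$$
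Thus the distance in $\mathcal G$ between $\Gamma_{m_\beta}$ and $\gamma_{u(N)}$ tends to zero. As $\beta\to\infty$, $u(N)$ runs through the sequence $(u_l)$. So the cluster set of $\Gamma_{m_\beta}$ is $\mathcal C$, and Theorem 1(3) gives $\mathcal C(a)=\mathcal C$.

If $\mathcal C=\{\pi\}$, tightness then gives $P_\varepsilon\to Q_\pi$. ∎

## 6. Proof of Theorem 3

**(a)** Convergence in probability to a deterministic path is equivalent to convergence in law.

Suppose first that the left side is closed. By Theorem 1(3), $X^\varepsilon\to\psi_+$ if and only if $m_\beta\to0$. This holds if and only if $m_\beta(s_\beta)\to0$ for some $s_\beta\to\infty$. By (1), that is the stated condition.

Suppose next that the left side is open. By Theorem 1(2), $X^\varepsilon\to\psi_+$ if and only if $S_\beta(d_0)/R_\beta\to\infty$. If this holds, choose $x_\beta$ with $S_\beta(x_\beta)=S_\beta(d_0)/2$. The reflection of Lemma 6 gives
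$$\beta M_\beta(x_\beta)\big(S_\beta(d_0)-S_\beta(x_\beta)\big)\le A_-(d_0),$$
so $\beta R_\beta M_\beta(x_\beta)\le2A_-(d_0)R_\beta/S_\beta(d_0)\to0$.

Conversely, assume the stated condition. By (4), $\beta R_\beta M_\beta(d_0)\to\infty$, so $x_\beta<d_0$ eventually. Hence $S_\beta(d_0)/R_\beta\to\infty$.

**(b)** We may assume $C\ge0$. Take $x_\beta=\beta^{-1/2}$. Then $S_\beta(x_\beta)\ge e^{-C}\beta^{-1/2}$ and $M_\beta(x_\beta)\le e^C\beta^{-1/2}$. The condition in (a) follows from $\beta R_\beta^2\to0$.

The drifts of Theorem 2 satisfy $|V(x)|\le C_\alpha x^{1+\alpha}$ for every $\alpha<1$. Choosing $\pi\ne\delta_0$ there shows that the exponent $2$ cannot be lowered.

**(c)** By (b) and Theorem 1(2), we may assume that the left side is closed and that $V\ge0$ near $0$. By Theorem 1(3), $m_\beta\to m$ as $\beta\to\infty$. If $m$ takes only the values $0$ and $\infty$, then $h_m$ is constant. In that case $\pi_m$ is carried by $\{0,\infty\}$, which is the claim.

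Otherwise, by right-continuity, $m$ has continuity points $0<s_1<s_2$ with $0<m(s_1)\le m(s_2)<\infty$. For large $\beta$ define $x=x_\beta$ by $S_\beta(x)=s_1R_\beta$. Then
$$x^2\le S_\beta(x)M_\beta(x)=\frac{s_1m_\beta(s_1)}\beta\to0,\qquad\frac{M_\beta(x)}x\ge\sqrt{\frac{M_\beta(x)}{S_\beta(x)}}=\sqrt{\frac{m_\beta(s_1)}{s_1\beta R_\beta^2}}\to\infty .$$

Fix $\theta>1$ with $\theta^2s_1\le s_2$. There are arbitrarily large $\beta$ with $R_{\theta\beta}\ge\theta^{-2}R_\beta$, since otherwise iteration would contradict $\liminf\beta R_\beta>0$. For these $\beta$, the inequality $V\ge0$ gives $S_{\theta\beta}(x)\le S_\beta(x)$, and so $S_{\theta\beta}(x)/R_{\theta\beta}\le s_2$. By Jensen's inequality,
$$m_{\theta\beta}(s_2)\ge\theta\beta R_{\theta\beta}M_{\theta\beta}(x)\ge\theta^{-1}m_\beta(s_1)\Big(\frac{M_\beta(x)}x\Big)^{\theta-1}\to\infty .$$
This contradicts $m_{\theta\beta}(s_2)\to m(s_2)<\infty$. ∎

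**Example.** Part (c) fails along subsequences, even for a drift with values in $\{-1,0,1\}$ and $xa(x)\ge0$.

Let $a=1$ on $(0,\infty)$, so that $R_\beta\sim1/\beta$, and put $\beta_n=2^{3^n}$. Let $V$ increase from $V(0)=0$ with slope $1$, except for a plateau of length $n\beta_n^{-1/2}$ at height $(\log\beta_n)/(2\beta_n)$ for each $n\ge1$.

The plateaus with index larger than $n$ have total length $o(1/\beta_n)$. So for $\beta=\beta_n$, the curve (3) reaches the $n$-th plateau at the point $(1,0)+o(1)$. Moving a distance $y\beta_n^{-1/2}$ along the plateau, with $y\le n$, adds $(1+o(1))y$ to each coordinate.

Hence $m_{\beta_n}(s)\to m(s)=(s-1)^+$, for which $h_m(\lambda)=1+\lambda^{-1/2}$. By Theorem 1, $X^{\varepsilon_n}$ converges in law to $t\mapsto(t-\tau)^+$, where
$$\mathbb Ee^{-\lambda\tau}=\frac{1+\sqrt\lambda}{1+2\sqrt\lambda}.$$
In particular, $\mathbb P(\tau=0)=\mathbb P(0<\tau<\infty)=\frac12$.
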